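\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\bb}{{\overline b}}
\newcommand{\bs}{{\overline s}}
\newcommand{\bt}{{\overline \tau}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\Ese}[2]{\mathcal{S}\left(#1\mid #2\right)}
\newcommand{\Te}[2]{\mathcal{T}\left(#1\mid #2\right)}
\newcommand{\qand}{\quad\text{and}\quad}

\title[Two-generated groups with cyclic derived subgroup]{A classification of the two-generated cyclic-by-abelian groups of arbitrary order}
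\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to isomorphism all the groups that are generated by two elements and have cyclic derived subgroup. This removes the hypothesis of prime-power order from a theorem of Broche, Garc\'{\i}a-Lucas and del R\'{\i}o. The finite groups correspond bijectively to lists of seven invariants, subject to four congruences and to at most two inequalities for each prime. The infinite groups form three families, in each of which we solve the isomorphism problem.
\end{abstract}

\maketitle

\section{Introduction}

Complete lists of isomorphism types are available for few classes of groups, and a list of the $p$-groups in a class seldom yields a list for the whole class. Metacyclic groups are a good example. Work on the metacyclic $p$-groups goes back at least to the 1970s, but the finite metacyclic groups were only classified in 2000, by Hempel \cite{Hempel}. A classification by group invariants was given later by Garc\'{\i}a-Bl\'azquez and del R\'{\i}o \cite{GR}.

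A natural larger class consists of the two-generated groups that are \emph{cyclic-by-abelian}, that is, have cyclic derived subgroup. Miech \cite{Miech} and Song \cite{Song} treated those of odd prime-power order, and Ahmad, Magidin and Morse \cite{AMM} the finite $p$-groups of class $2$. Broche, Garc\'{\i}a-Lucas and del R\'{\i}o \cite{BGR} corrected Miech's list and classified all those of prime-power order by means of twelve numerical invariants. A family of $2$-groups in this class has been studied again in \cite{FSW}. Among the infinite groups, the metacyclic ones \cite{BK} and those of class $2$ \cite{Sarmin} have been classified. We know of no classification of the whole class, even for finite groups.

This paper gives one, with no hypothesis on the order. The finite case does not reduce to \cite{BGR}. A Sylow $p$-subgroup acts on the $p'$-part of the derived subgroup, and only the changes of generators that preserve this action are allowed. So one has to classify $p$-groups together with a homomorphism to an arbitrary abelian $p$-group. For instance, in Section~\ref{SecCount} we find $p^2$ non-isomorphic groups with the same derived subgroup, abelianization and action, although there are only two possibilities for their Sylow $p$-subgroup.

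\medskip
We now define the invariants. For $N\ge 0$ let $C_N=\Z/N\Z$ and let $\U_N$ be the group of units of this ring. Thus $C_0$ is infinite and $\U_0=\{\pm1\}$. Let $G$ be a two-generated cyclic-by-abelian group, possibly abelian, and write
$$G'\cong C_M \qand G/G'\cong C_{N_1}\times C_{N_2},\quad\text{with } N_2\mid N_1 .$$
The rule $c^g=c^{r(g)}$, for $c\in G'$, defines a homomorphism $r:G\to\U_M$. We put
$$\Delta_i=\{r(g): g\in G,\ g^{N_i}\in G'\}\qquad (i=1,2).$$
A \emph{basis} of $G$ is a pair $b=(b_1,b_2)$ that generates $G$ and satisfies $G/G'=\GEN{b_1G'}\times\GEN{b_2G'}$ and $\GEN{b_iG'}\cong C_{N_i}$. Then $a=[b_2,b_1]$ generates $G'$. The \emph{parameters} of $b$ are $r_i=r(b_i)$ and the classes $t_i=t_i(b)$ modulo $M$ with $b_i^{N_i}=a^{t_i}$. We will see that $G$ is isomorphic to
\begin{multline}\label{Pres}
\G(M,N_1,N_2,r_1,r_2,t_1,t_2)\\
=\GEN{b_1,b_2 \mid a=[b_2,b_1],\ a^M=1,\ a^{b_i}=a^{r_i},\ b_i^{N_i}=a^{t_i}\ (i=1,2)},
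\end{multline}
and that, with $\Ese{x}{n}=\sum_{j=0}^{n-1}x^j$, the following hold modulo $M$:
\begin{equation}\label{Cong}
\begin{aligned}
t_1(r_1-1)&\equiv 0, &\qquad t_1(1-r_2)&\equiv \Ese{r_1}{N_1},\\
t_2(r_2-1)&\equiv 0, &\qquad t_2(r_1-1)&\equiv \Ese{r_2}{N_2}.
\end{aligned}
\end{equation}

Suppose that $G$ is finite and let $Q=N_1/N_2$. Every basis satisfies
\begin{equation}\label{Deltas}
\Delta_1=\GEN{r_1,r_2}\qand \Delta_2=\langle r_1^Q,r_2\rangle .
\end{equation}
Given a prime $p$, we write $v_p$ for the $p$-adic valuation and set
$$m=v_p(M),\quad n_i=v_p(N_i),\quad d=n_1-n_2,\quad \rho_i=\text{the $p$-part of $r_i$ in }\U_M .$$
A pair $(r_1,r_2)$ of elements of $\U_M$ is \emph{standard} if it satisfies \eqref{Deltas} and the following two conditions.
\begin{enumerate}
\item[(S1)] For every prime $p$, if $\rho_2\in\langle\rho_1^{p^{\max(1,d)}}\rangle$ then $\rho_2=1$.
\item[(S2)] If $4\mid M$ then either $r_1\equiv r_2 \bmod 4$, or $(r_1,r_2)\equiv(-1,1)\bmod 4$ and $Q$ is even.
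\end{enumerate}
Standard pairs exist (Proposition~\ref{FixR}). We always use the lexicographically least one with $1\le r_i\le M$, although any other fixed choice would do.

It remains to normalize $(t_1,t_2)$. Call a prime $p$ \emph{central} if it divides $M$, $r_1-1$ and $r_2-1$. In that case the last congruence of \eqref{Cong} forces $n_2\ge1$, and by (S2) we are in one of three cases:
\begin{itemize}
\item[] \emph{Case 1}: $p$ is odd, or $m=1$, or $r_1\equiv r_2\equiv 1 \bmod 4$.
\item[] \emph{Case 2}: $p=2$, $m\ge2$ and $r_1\equiv r_2\equiv -1\bmod 4$.
\item[] \emph{Case 3}: $p=2$, $m\ge 2$, $d>0$ and $(r_1,r_2)\equiv(-1,1)\bmod 4$.
\end{itemize}
For a central prime $p$ define
$$(\kappa_1,\kappa_2)=\begin{cases}
(2^{n_1-1},\,2^{n_2-1}), &\text{in Case 1, if } p=2;\\
(2^{n_1-2}(r_1+1),\,0), &\text{in Case 2, if } d>0;\\
(2^{n_1-2}(r_1+1),\,2^{n_2-1}), &\text{in Case 3};\\
(0,0), &\text{otherwise},
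\end{cases}$$
and
$$p^h=|\rho_2|,\qquad p^k=[\GEN{\rho_1,\rho_2}:\GEN{\rho_2}],\qquad p^\ell=[\GEN{\rho_1,\rho_2}:\GEN{\rho_1}].$$
A solution $(t_1,t_2)$ of \eqref{Cong} determines classes $\tau_i$ modulo $p^m$ and integers $s_i$ by
\begin{equation}\label{DefS}
(N_i/p^{n_i})\,\tau_i\equiv t_i \bmod p^m,\qquad s_i\equiv\tau_i+\kappa_i \bmod p^m,\qquad 1\le s_i\le p^m .
\end{equation}
The \emph{type} of $s=(s_1,s_2)$ is the pair $(\lambda,\mu)$ given by
$$\lambda=\min(v_p(s_1),v_p(s_2)+d),\qquad \mu=\min(v_p(s_1),v_p(s_2)).$$
From the type we compute $\nu=\min(\mu,\lambda-\min(d,k))$ and
\begin{equation}\label{DefW}
w_1=\min\big(m,\ \lambda+h,\ d+\ell+\max(\nu,m-k)\big),\qquad w_2=\min(m,\ \nu+k).
\end{equation}
We call $s$ \emph{reduced} if $s_1\le p^{w_1}$ and $s_2\le p^{w_2}$. We will prove that, among the bases $b$ of $G$ with $r(b_i)=r_i$, exactly one value of $(t_1(b),t_2(b))$ gives a reduced $s$ at every central prime. With this value, and $1\le t_i\le M$, we set
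$$\inv(G)=(M,N_1,N_2,\Delta_1,\Delta_2,t_1,t_2).$$
For a list $I$ of this form, $\G_I$ denotes the group \eqref{Pres} formed with the least standard pair.

\begin{maintheorem}\label{ThmA}
The isomorphism classes of finite two-generated cyclic-by-abelian groups correspond bijectively, via $G\mapsto\inv(G)$ with inverse $I\mapsto\G_I$, to the lists $I=(M,N_1,N_2,\Delta_1,\Delta_2,t_1,t_2)$ such that:
\begin{enumerate}
\item $M$, $N_1$, $N_2$ and $Q=N_1/N_2$ are positive integers.
\item $\Delta_1$ is a subgroup of $\U_M$ generated by two elements, $\Delta_1^Q\le\Delta_2\le\Delta_1$, and the groups $\Delta_1/\Delta_2$ and $\Delta_2/\Delta_1^Q$ are cyclic.
\item $1\le t_i\le M$, and \eqref{Cong} holds for the least standard pair $(r_1,r_2)$.
\item $s_1\le p^{w_1}$ and $s_2\le p^{w_2}$ for every central prime $p$.
\end{enumerate}
\end{maintheorem}

The group $\G_I$ has order $MN_1N_2$. When this is a prime power and $M>1$, Theorem~\ref{ThmA} classifies the groups of \cite{BGR}, with a different normal form. Our proof does not use that classification. The next theorem covers the remaining groups. Note that $M$, $N_1$ and $N_2$ are always isomorphism invariants.

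\begin{maintheorem}\label{ThmB}
Up to isomorphism, the infinite two-generated cyclic-by-abelian groups are the following.
\begin{enumerate}
\item $\G(M,0,0,r_1,r_2,0,0)$, with $M\ge1$ and $r_i\in\U_M$. For fixed $M$, the pairs $(r_1,r_2)$ and $(r_1',r_2')$ give isomorphic groups if and only if they generate the same subgroup $\Delta$ of $\U_M$ and $r_1'\wedge r_2'=\pm\, r_1\wedge r_2$ in $\bigwedge^2\Delta$.
\item $\G(M,0,N,r_1,r_2,0,t)$, with $M,N\ge1$, $r_i\in\U_M$, $t(r_2-1)\equiv0$ and $t(r_1-1)\equiv\Ese{r_2}{N} \bmod M$. For fixed $M$ and $N$, the triples $(r_1,r_2,t)$ and $(r_1',r_2',t')$ give isomorphic groups if and only if $\GEN{r_2'}=\GEN{r_2}$ and one of the following holds:
\begin{itemize}
\item $r_1'\in r_1\GEN{r_2}$ and $t'\equiv t\bmod M$;
\item $r_1'\in r_1^{-1}\GEN{r_2}$ and $t'\equiv-r_1t \bmod M$.
\end{itemize}
\item The following pairwise non-isomorphic groups, where $N_1,N_2\ge0$ are even:
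\begin{itemize}
\item $\G(0,0,0,1,1,0,0)$;
\item $\G(0,N_1,N_2,-1,-1,0,0)$, with $N_2\mid N_1$;
\item $\G(0,N_1,N_2,-1,1,0,-N_2/2)$, with $N_2>0$ and $2N_2\mid N_1$.
\end{itemize}
\end{enumerate}
\end{maintheorem}

Several ingredients are borrowed. The presentation \eqref{Pres}, the congruences \eqref{Cong}, the plan of fixing the $r_i$'s first and the formula \eqref{Pre} below come from \cite{BGR}, which in turn follows \cite{Miech}. Subgroups of units as invariants, and the division of the primes into two kinds, appear in \cite{GR}. The idea of recognizing orbits by endomorphisms in both directions is used for abelian groups in \cite{DP}; see also \cite{AP}. The main new point is that the translation by $(\kappa_1,\kappa_2)$ makes changes of basis act \emph{linearly}, also for $p=2$. One computation with a lattice then gives all the orbits.

The paper is organized as follows. In Section~\ref{SecFix} we fix the $r_i$'s and pass to the central primes. The linear transformation rule is proved in Section~\ref{SecChange}, and its orbits are found in Section~\ref{SecOrbits}. Theorems~\ref{ThmA} and~\ref{ThmB} are proved in Section~\ref{SecProofs}. In Section~\ref{SecCount} we count the groups and compare the result with the figures in \cite{BGR}. The appendix contains the arithmetic needed along the way.

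\section{Fixing the $r_i$'s and passing to the central primes}\label{SecFix}

Our conventions are $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and $v_p(0)=\infty$. As in \cite{BGR}, let $\Te{x,y}{n}=\sum_{0\le i<j<n}x^iy^j$. Suppose that $G'$ is cyclic, $g,h\in G$ and $c,c'\in G'$. For $x,y,n\ge0$, induction and the usual commutator expansions give
\begin{align}
(gc)^n&=g^nc^{\Ese{r(g)}{n}}, & [h^y,g^x]&=[h,g]^{\Ese{r(g)}{x}\Ese{r(h)}{y}},\label{Id1}\\
(gh)^n&=g^nh^n[h,g]^{\Te{r(g),r(h)}{n}}, & [hc',gc]&=[h,g]\,(c')^{r(g)-1}c^{1-r(h)}.\label{Id2}
\end{align}
In the first two lemmas the groups may be infinite.

\begin{lemma}\label{Exist}
Let $M,N_1,N_2\ge0$ with $N_2\mid N_1$, let $r_i\in\U_M$, and let $t_i\in\Z/M\Z$ with $t_i=0$ if $N_i=0$. There is a group with invariants $M,N_1,N_2$ and a basis with parameters $r_i,t_i$ if and only if \eqref{Cong} holds. Such a group is isomorphic to the group \eqref{Pres}.
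\end{lemma}

\begin{proof}
Let $b$ be such a basis. The first column of \eqref{Cong} says that $b_i$ commutes with $b_i^{N_i}$. We have $b_1^{b_2}=b_1a^{-1}$ and $b_2^{b_1}=b_2a$. Raising these to the powers $N_1$ and $N_2$ gives the second column, by \eqref{Id1}. The group \eqref{Pres} maps onto the given group, and the map is bijective both on the normal subgroup $\GEN a$ and on the quotient by it. So it is an isomorphism.

Conversely, assume \eqref{Cong}. Then $r_i^{N_i}-1=(r_i-1)\Ese{r_i}{N_i}\equiv0$. We apply twice the theorem on cyclic extensions \cite[Theorem~15.3.1]{Hall}: if an automorphism $\theta$ of $H$ fixes $c\in H$ and $\theta^N$ is conjugation by $c$, then there is an extension of $H$ by $C_N$, generated by $H$ and an element $g$ that induces $\theta$ and satisfies $g^N=c$. (For $N=0$ and $c=1$ take the semidirect product.)

First we get an extension $H=\GEN{a,b_2}$ of $\GEN a\cong C_M$ by $C_{N_2}$, with $a^{b_2}=a^{r_2}$ and $b_2^{N_2}=a^{t_2}$. By the last congruence of \eqref{Cong}, the assignments $a\mapsto a^{r_1}$ and $b_2\mapsto b_2a$ define an automorphism $\theta$ of $H$. It fixes $a^{t_1}$. Moreover $\theta^{N_1}$ fixes $a$ and sends $b_2$ to $b_2a^{\Ese{r_1}{N_1}}=b_2a^{t_1(1-r_2)}$, so it is conjugation by $a^{t_1}$. The second extension adjoins $b_1$, and $(b_1,b_2)$ is the required basis.
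\end{proof}

\begin{lemma}\label{Bases}
Let $G$ be a two-generated cyclic-by-abelian group.
\begin{enumerate}
\item $G$ has a basis.
\item If $G'$ is finite then every basis of $G/G'$ lifts to a basis of $G$.
\item Two bases of $G$ with the same image in $G/G'$ have the same parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Smith normal form, some matrix in $\mathrm{GL}_2(\Z)$ transforms the image of a generating pair of $G$ into a basis of $G/G'$. This matrix is induced by an automorphism of the free group of rank $2$.

(2) This is a case of Gasch\"utz's lemma \cite{Gaschutz}, and has a short direct proof. Let $g_1,g_2$ be any lifts, and write $G'=\GEN c$ and $[g_2,g_1]=c^\alpha$. The elements $g_1,g_2,c$ generate $G$, so their commutators generate $G'$. Hence $\gcd(M,\alpha,r(g_1)-1,r(g_2)-1)=1$. By the Chinese Remainder Theorem there are $z_1,z_2$ such that $\alpha+z_2(r(g_1)-1)+z_1(1-r(g_2))$ is prime to $M$. By \eqref{Id2}, $[g_2c^{z_2},g_1c^{z_1}]$ generates $G'$, so the elements $g_ic^{z_i}$ generate $G$.

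(3) Let $\bb_i=b_ia^{z_i}$. Clearly $r(\bb_i)=r(b_i)$. Also $[\bb_2,\bb_1]=a^\gamma$ with $\gamma=1+z_2(r_1-1)+z_1(1-r_2)$. By \eqref{Cong}, $\gamma t_i\equiv t_i+z_i\Ese{r_i}{N_i}$, and so $\bb_i^{N_i}=a^{\gamma t_i}=[\bb_2,\bb_1]^{t_i}$ by \eqref{Id1}.
\end{proof}

The next lemma is a well known consequence of Bass's theorem \cite[Lemma~6.4]{Bass}. For a finite ring $R$, that theorem says that if $Rx+Ry=R$ then $x+Ry$ contains a unit.

\begin{lemma}\label{Unit}
Let $J$ be a two-sided ideal of a finite ring $R$, and let $w$ and $w'$ be elements of a left $R$-module. If $w'-w\in Jw\cap Jw'$ then $w'=uw$ for some unit $u\in1+J$.
\end{lemma}

\begin{proof}
Write $w'=xw$ and $w=yw'$ with $x,y\in1+J$. As $Rx+R(1-yx)=R$, there is a unit $u=x+z(1-yx)$. It lies in $1+J$, and $uw=xw=w'$.
\end{proof}

\begin{proposition}\label{FixR}
Let $M,N_1,N_2$ satisfy condition (1) of Theorem~\ref{ThmA}.
\begin{enumerate}
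\item Subgroups $\Delta_1,\Delta_2$ of $\U_M$ satisfy \eqref{Deltas} for some pair $(r_1,r_2)$ if and only if they satisfy condition (2) of Theorem~\ref{ThmA}. In that case there is a standard pair.
\item Let $G$ have invariants $M,N_1,N_2,\Delta_1,\Delta_2$ and let $(r_1,r_2)$ satisfy \eqref{Deltas}. Then the set $\B_r$ of bases $b$ of $G$ with $r(b_i)=r_i$ for $i=1,2$ is not empty.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly \eqref{Deltas} implies condition (2). For the converse we may assume that $\Delta_1$ is a $p$-group. If $p\nmid Q$ then $\Delta_2=\Delta_1$ and any generating pair works. If $p\mid Q$, let $r_1$ generate $\Delta_1$ modulo $\Delta_2$ and let $r_2$ generate $\Delta_2$ modulo $\Delta_1^Q$. As $\Delta_1^Q$ lies in the Frattini subgroup of $\Delta_1$, we get $\Delta_1=\GEN{r_1,r_2}$, and then $\Delta_2=\langle r_1^Q,r_2\rangle$.

Now start from any pair satisfying \eqref{Deltas}. If (S2) fails, replace it by $(r_1r_2,r_2)$ when $r_1\equiv1\bmod4$, and by $(r_1,r_1^Qr_2)$ otherwise. Next, for each $p$ at which (S1) fails, replace the $p$-part of $r_2$ by $1$. This multiplies $r_2$ by a square, so it preserves (S2). All these steps preserve \eqref{Deltas}.

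(2) Let $A=G/G'$, with basis $(e_1,e_2)$, and let $A_i=\{x\in A:x^{N_i}=1\}$. The homomorphism $\chi:A\to\U_M$ induced by $r$ satisfies $\chi(A_i)=\Delta_i$. Since $r_i\in\Delta_i$, we have $r_i^{N_i}=1$, so there is a homomorphism $\chi':A\to\U_M$ with $\chi'(e_i)=r_i$. By \eqref{Deltas}, $\chi'(A_i)=\Delta_i$ too. An endomorphism of $A$ can send each $e_i$ to any element of $A_i$. Hence $\chi'=\chi f$ and $\chi=\chi'f'$ for some endomorphisms $f$ and $f'$. Lemma~\ref{Unit}, with $J=R=\operatorname{End}(A)^{\mathrm{op}}$, gives an automorphism $u$ with $\chi'=\chi u$. Now lift the basis $(u(e_1),u(e_2))$ to $G$.
\end{proof}

From now on, and until the end of Section~\ref{SecOrbits}, $G$ is finite, $(r_1,r_2)$ is standard and $b\in\B_r$. If a prime $q\mid M$ is not central, then $r_1-1$ or $r_2-1$ is prime to $q$. Therefore
\begin{equation}\label{NonCentral}
\text{\eqref{Cong} determines $t_1$ and $t_2$ modulo $q^{v_q(M)}$ for every non-central prime $q$.}
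\end{equation}

Let $p$ be central. As $r_i\equiv1\bmod p$, the group $G/\langle a^{p^m}\rangle$ is nilpotent. So it is the direct product of a $p$-group $P$ and an abelian $p'$-group. We regard $P$ as a quotient of $G$. Then $|P'|=p^m$ and $P/P'$ is the $p$-part of $G/G'$. The image of $b$ is a basis of $P$, and its parameters are the $r_i$ modulo $p^m$ and the $\tau_i$ of \eqref{DefS}. By Lemma~\ref{Exist},
\begin{equation}\label{Local}
\tau_i(r_i-1)\equiv0,\quad \tau_1(1-r_2)\equiv\Ese{r_1}{p^{n_1}},\quad \tau_2(r_1-1)\equiv\Ese{r_2}{p^{n_2}} \bmod p^m .
\end{equation}
Also $r_i\equiv\rho_i\bmod p^m$, because $r_i$ has $p$-power order modulo $p^m$.

Let $K=\{(x,y)\in\Z^2:\rho_1^x\rho_2^y=1\}$. Let $\X_p$ be the set of integer matrices
$$X=\begin{pmatrix}x_1&y_1\\x_2&y_2\end{pmatrix}\quad\text{with } p^d\mid x_2,\quad p\nmid\det X,\quad (x_1-1,y_1),\,(x_2,y_2-1)\in K .$$
The first two conditions describe the changes of basis of the $p$-part of $G/G'$. The third says that the values of $r$ on this basis are preserved. Together with Lemma~\ref{Bases}(2), this gives the following.

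\begin{remark}\label{Indep}\rm
If $\bb\in\B_r$ and $p$ is central, then $\bb_i\equiv b_1^{x_i}b_2^{y_i}$ in $P/P'$ for some $X\in\X_p$. Conversely, any choice of one matrix in $\X_p$ for each central prime $p$ is realized in this way by a single $\bb\in\B_r$.
\end{remark}

\section{Changing bases within $\B_r$}\label{SecChange}

Fix a central prime $p$, and let $\bb\in\B_r$ and $X\in\X_p$ be as in Remark~\ref{Indep}. Put $D=\det X$ and $x_2'=x_2/p^d$. A bar marks the quantities attached to $\bb$. In this section $v=v_p$, and congruences are modulo $p^m$ unless stated otherwise.

\begin{proposition}\label{Linear}
We have
\begin{align}
D\,\bs_1&\equiv x_1s_1+p^dy_1s_2,\label{L1}\\
D\,\bs_2&\equiv x_2's_1+y_2s_2.\label{L2}
\end{align}
\end{proposition}

\begin{proof}
We work in $P$. Adding a large power of $p$ to the entries of $X$, we may assume that they are positive. The elements $b_1^{x_i}b_2^{y_i}$ generate $P$, so by Lemma~\ref{Bases}(3) we may assume that $\bb_i=b_1^{x_i}b_2^{y_i}$. We represent the $r_i$ by positive integers, taking $r_i=1$ if $p^m=2$, and we write $S_i(x)=\Ese{r_i}{x}$. Lemma~\ref{Arith} is used throughout. So is the following fact: for $p=2$, two integers with the same valuation are congruent if that valuation is at least $m-1$.

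By \eqref{Id1} and \eqref{Id2}, $[\bb_2,\bb_1]=a^\alpha$ and $\bb_i^{p^{n_i}}=b_1^{x_ip^{n_i}}b_2^{y_ip^{n_i}}a^{\beta_i}$, where
\begin{align*}
\alpha&=S_1(x_1)S_2(y_2)r_2^{y_1}-S_1(x_2)S_2(y_1)r_2^{y_2},\\
\beta_i&=S_1(x_i)S_2(y_i)\Te{r_1^{x_i},r_2^{y_i}}{p^{n_i}}.
\end{align*}
Thus $p\nmid\alpha$ and, as in \cite[Lemma~3.2]{BGR},
\begin{equation}\label{Pre}
\bt_1\alpha\equiv x_1\tau_1+p^dy_1\tau_2+\beta_1,\qquad \bt_2\alpha\equiv x_2'\tau_1+y_2\tau_2+\beta_2 .
\end{equation}
Both $(\tau_1,\tau_2)$ and $(\bt_1,\bt_2)$ satisfy \eqref{Local}.

We first isolate a sufficient condition for \eqref{L2}. For $x\in\{x_1-1,x_2\}$, the class of $r_1^x$ is a power of the class of $r_2$. Since $\bt_2r_2\equiv\bt_2$, we get
\begin{equation}\label{Kill}
\bt_2(r_1-1)S_1(x)=\bt_2(r_1^x-1)\equiv0\qquad (x\in\{x_1-1,x_2\}).
\end{equation}
Using also $S_1(x_1)=S_1(x_1-1)+r_1^{x_1-1}$, we obtain
$$\bt_2\alpha\equiv\big(\bt_2S_1(x_1-1)+\bt_2\big)y_2-\bt_2S_1(x_2)y_1 .$$
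Suppose that
\begin{equation}\label{Suff}
\beta_2\equiv\kappa_1x_2'\qand \bt_2S_1(x)\equiv\bs_2x\ \text{ for } x\in\{x_1-1,x_2\}.
\end{equation}
Then $\bt_2\alpha\equiv\bs_2D-\kappa_2y_2$, and the second congruence of \eqref{Pre} becomes \eqref{L2}.

\medskip
\textbf{Case 1}. Here $v(S_i(x))=v(x)$ for every $x$. If $n_1<m$ then \eqref{Local} would give
$$2m>n_1+n_2=v(\tau_1(r_2-1))+v(\tau_2(r_1-1))=v(\tau_1(r_1-1))+v(\tau_2(r_2-1))\ge2m .$$
So $n_1\ge m$. Hence $\bt_1r_1\equiv\bt_1r_2\equiv\bt_1$, and $\bt_1\alpha\equiv\bt_1D$. Note that $v(x_i)+n_i\ge n_1$ for $i=1,2$. Thus $\beta_i\equiv0$ if $p$ is odd, and $v(\beta_i)=v(x_iy_i)+n_i-1\ge m-1$ if $p=2$. In both cases $\beta_i\equiv\kappa_ix_iy_i$. Moreover $p^d\kappa_2=\kappa_1$ and $2\kappa_1\equiv0$. By \eqref{Pre}, the two sides of \eqref{L1} differ by
$$\kappa_1(D+x_1y_1-x_1-y_1).$$
This is $0$ for odd $p$. For $p=2$, $D$ is odd and $x_1,y_1$ are not both even, so the second factor, which has the parity of $(x_1-1)(y_1-1)$, is even. This proves \eqref{L1}.

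If $n_2\ge m$ then also $\bt_2\alpha\equiv\bt_2D$ and $2\kappa_2\equiv0$. The two sides of \eqref{L2} differ by $\kappa_2(D+x_2y_2-x_2-y_2)$, which vanishes for the same reason.

If $n_2<m$ we check \eqref{Suff}. Now $d>0$, so $p\nmid y_2$, and $\beta_2\equiv\kappa_1x_2'y_2\equiv\kappa_1x_2'$. Let $x\in\{x_1-1,x_2\}$. By \eqref{Local}, $v(\bt_2(r_1-1))=n_2$, so \eqref{Kill} gives $n_2+v(x)\ge m$. In particular $p\mid x$. We have
$$\bt_2S_1(x)-\bt_2x=\bt_2(r_1-1)\Te{r_1,1}{x}.$$
The right side vanishes if $p$ is odd, and has valuation $n_2+v(x)-1\ge m-1$ if $p=2$. In both cases it is congruent to $\kappa_2x$, as required.

\medskip
In the two remaining cases $v(r_1-1)=1$, so $2\tau_1\equiv2\bt_1\equiv0$ and $\bt_1\alpha\equiv\bt_1D$. Then \eqref{Local} gives $S_1(2^{n_1})\equiv0$, that is,
\begin{equation}\label{Minus}
2^{n_1-1}(r_1+1)\equiv0 .
\end{equation}
Suppose that $d>0$. Then $x_2$ is even, $x_1$ and $y_2$ are odd, and $2\kappa_1\equiv0$ by \eqref{Minus}. Furthermore $v(\beta_2)=v(r_1+1)+v(x_2)+n_2-2=v(\kappa_1x_2')$. Therefore
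\begin{equation}\label{Dpos}
\kappa_1D\equiv\kappa_1x_1\qand\beta_2\equiv\kappa_1x_2' .
\end{equation}
If $d=0$ then we are in Case 2 and $\kappa_1=0$.

\medskip
\textbf{Case 2}. Here also $2\tau_2\equiv2\bt_2\equiv0$, so $\bt_2\alpha\equiv\bt_2D$ and $2^{n_2-1}(r_2+1)\equiv0$. As $r_1^{x_i}r_2^{y_i}\equiv-1\bmod4$, one of $x_i,y_i$ is even. Thus $\beta_i$ is a multiple of $2^{n_i-1}(r_j+1)$ for some $j$. Hence $\beta_1\equiv0$, and $\beta_2\equiv0$ if $d=0$. So \eqref{Dpos} holds for every $d$. Since $\kappa_2=0$, both \eqref{L1} and \eqref{L2} follow from \eqref{Pre}.

\medskip
\textbf{Case 3}. We have $\tau_2(r_1-1)\equiv S_2(2^{n_2})$ and $v(S_2(2^{n_2}))=n_2$. So $v(\tau_2)=n_2-1$ if $n_2<m$, and $2\tau_2\equiv0$ if $n_2\ge m$. The same holds for $\bt_2$. In both situations
\begin{equation}\label{Plus}
2^{n_2-1}(r_2-1)\equiv0,
\end{equation}
by $\tau_2(r_2-1)\equiv0$ in the first and trivially in the second. Therefore
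$$S_2(2^{n_2})=2^{n_2}+(r_2-1)\Te{r_2,1}{2^{n_2}}\equiv2\kappa_2,$$
and consequently
\begin{equation}\label{Star}
\bs_2(r_1-1)\equiv\kappa_2(r_1+1).
\end{equation}
Let $x\in\{x_1-1,x_2\}$. Both $x$ and $S_1(x)$ are even. If $n_2\ge m$ then $\bt_2S_1(x)\equiv0\equiv\bs_2x$. If $n_2<m$ then $\bt_2S_1(x)$ has the same valuation as $\kappa_2(r_1+1)x/2$, and this valuation is at least $m-1$ by \eqref{Kill}. Multiplying \eqref{Star} by $x/2$, and using that $(r_1-1)/2$ is odd, we get $\bs_2x\equiv\kappa_2(r_1+1)x/2\equiv\bt_2S_1(x)$. With \eqref{Dpos} this proves \eqref{Suff}, and hence \eqref{L2}.

By \eqref{Pre} and \eqref{Dpos}, the congruence \eqref{L1} amounts to $\beta_1\equiv2^{n_1-1}y_1$. Put $f=r_1^{x_1}$, $g=r_2^{y_1}$ and $T=\Te{f,g}{2^{n_1}}$, so that $fg\equiv r_1$. By Lemma~\ref{Arith}(1),
$$T\equiv(1+f)(1+g)\Te{f^2,g^2}{2^{n_1-1}}+g\Big(2^{n_1-1}+(r_1^2-1)\Te{r_1^2,1}{2^{n_1-1}}\Big).$$
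Both $(1+f)(1+g)$ and $r_1^2-1$ are multiples of $2(r_1+1)$, and both values of $\mathcal T$ on the right have valuation $n_1-2$. So \eqref{Minus} and \eqref{Plus} give $T\equiv2^{n_1-1}g\equiv2^{n_1-1}$. Finally $S_1(x_1)\equiv1\bmod(r_1+1)$ and $S_2(y_1)\equiv y_1\bmod(r_2-1)$. Using \eqref{Minus} and \eqref{Plus} once more, $\beta_1=S_1(x_1)S_2(y_1)T\equiv2^{n_1-1}y_1$.
\end{proof}

\section{Description of the orbits}\label{SecOrbits}

We keep $p$ fixed and regard $s$ as a column vector over $\Z/p^m\Z$. Let $\mathcal O$ be the ring of integer matrices $X$ with $p^d\mid x_2$, and let $\mathcal J$ consist of those whose rows lie in $K$. Then $\mathcal J$ is a left ideal of $\mathcal O$, and $\X_p$ is the set of elements of $1+\mathcal J$ with determinant prime to $p$. For $X\in\mathcal O$ put
$$X^*=\begin{pmatrix}y_2&-p^dy_1\\-x_2'&x_1\end{pmatrix}.$$
This is the adjugate of the conjugate of $X$ by a fixed diagonal matrix. So $X\mapsto X^*$ is additive, fixes $1$, reverses products and preserves determinants. Proposition~\ref{Linear} can be rewritten as
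\begin{equation}\label{Action}
s\equiv X^*\,\bs \bmod p^m .
\end{equation}
Let $J$ be the image of $\mathcal J^*$ modulo $p^m$. It is a two-sided ideal of the finite ring $R$ generated by $1$ and $J$. The image $\Gamma_p$ of $\X_p^*$ is the group of units of $R$ that lie in $1+J$. By \eqref{Action} and Remark~\ref{Indep}, the values of $\bs$ for $\bb\in\B_r$ form the orbit $\Gamma_ps$.

Fix $c$ with $\rho_1^{p^k}=\rho_2^c$ and $1\le c\le p^h$. Then $(p^k,-c)$ and $(0,p^h)$ form a basis of $K$. Also $v_p(c)=\ell$, because $\GEN{\rho_2^c}=\GEN{\rho_1}\cap\GEN{\rho_2}$. To each type $(\lambda,\mu)$ we attach the lattice
$$\Lambda=\Z\,(p^{\nu+d}c,\ p^{\nu+k})+\Z\,(p^{\lambda+h},\,0)+p^m\Z^2 .$$

\begin{lemma}\label{Orbit}
Two vectors lie in the same $\Gamma_p$-orbit if and only if they have the same type and their difference lies in the lattice $\Lambda$ of that type. Moreover $\Lambda\subseteq p^\lambda\Z\times p^\mu\Z$.
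\end{lemma}

\begin{proof}
Let $s$ have type $(\lambda,\mu)$. For $X\in\mathcal O$,
$$X^*s=s_2\,(-p^dy_1,\ x_1)+s_1\,(y_2,\ -x_2').$$
Hence $\mathcal O^*s$ is $p^\lambda\Z\times p^\mu\Z$ modulo $p^m$. It follows that $\Gamma_p$ preserves the type.

Let $f=\min(d,k)$. For $X\in\mathcal J$, the first row is any element of $K$. The second is any integral combination of $p^{d-f}(p^k,-c)$ and $(0,p^h)$. So $Js$ is generated by
$$s_2\,(p^dc,p^k),\qquad s_1p^{-f}(p^dc,p^k),\qquad s_2\,(p^{d+h},0),\qquad s_1\,(p^h,0).$$
Since $\min(v_p(s_2),v_p(s_1)-f)=\nu$, we get $Js=\Lambda/p^m\Z^2$. As $\mathcal J\subseteq\mathcal O$, this gives the last assertion. It also gives the necessity of the condition, because $\Gamma_p\subseteq1+J$. Conversely, if $s'$ has the same type as $s$ then $Js'=Js$. If in addition $s'-s\in\Lambda$, then Lemma~\ref{Unit} shows that $s'\in\Gamma_ps$.
\end{proof}

\begin{proposition}\label{Reduced}
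Every $\Gamma_p$-orbit contains exactly one reduced vector.
\end{proposition}

\begin{proof}
Let $s$ have type $(\lambda,\mu)$, and note that $\mu\le\lambda\le\mu+d$. The projection of $\Lambda$ on the second coordinate is $p^{w_2}\Z$. The intersection of $\Lambda$ with the first axis is generated by $p^m$, $p^{\lambda+h}$ and $p^{\max(\nu,m-k)+d}c$, so it is $p^{w_1}\Z$. Hence the coset $s+\Lambda$ contains exactly one vector $s'$ with $1\le s_i'\le p^{w_i}$ for $i=1,2$. By Lemma~\ref{Orbit}, no other vector of the orbit can be reduced, and it suffices to prove that $s'$ has type $(\lambda,\mu)$.

We know that $p^\lambda\mid s_1'$ and $p^\mu\mid s_2'$. If $v_p(s_2)=\mu$ then $v_p(s_2')=\mu$. Indeed, either $w_2=\mu$ and $s_2'=p^\mu$, or $s_2'\equiv s_2\bmod p^{\mu+1}$. Suppose that, likewise, $v_p(s_1)=\lambda$ implies $v_p(s_1')=\lambda$. A term that attains one of the two minima defining the type of $s$ must have $v_p(s_1)=\lambda$ or $v_p(s_2)=\mu$, as the case may be. So both minima are unchanged for $s'$, and we are done.

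Suppose instead that $v_p(s_1)=\lambda<v_p(s_1')$. Then $w_1>\lambda$, so $m>\lambda$ and $h>0$. The difference $s_1'-s_1$ has valuation $\lambda$, which forces $\nu+d+\ell=\lambda$. As
$$\nu+d=\min(\mu+d,\ \lambda+d-\min(d,k))\ge\lambda,$$
we get $\ell=0$, and either $\lambda=\mu+d$ or $k\ge d$. From $\ell=0<h$ we have $1\ne\rho_2\in\langle\rho_1^{p^k}\rangle$, so $k<\max(1,d)$ by (S1). If $d>0$ it follows that $\lambda=\mu+d>\mu$, whence $v_p(s_2)=\mu$ and $v_p(s_2')=\mu$. If $d=0$ then $\lambda=\mu$, $k=0$ and $w_2=\mu$, so $s_2'=p^\mu$. In both cases $v_p(s_2')=\mu$ and $\lambda=\mu+d$. Hence $s'$ has type $(\lambda,\mu)$.
\end{proof}

The proof shows how to compute $\inv(G)$ from any $b\in\B_r$: at each central prime one reduces $s$ modulo $\Lambda$, first in the second coordinate and then in the first.

\section{Proof of the theorems}\label{SecProofs}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
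Let $G$ be a finite two-generated cyclic-by-abelian group. Its invariants $M,N_1,N_2,\Delta_1,\Delta_2$ satisfy (1) and (2), by Lemma~\ref{Bases}(1) and Proposition~\ref{FixR}. They determine the least standard pair, and the corresponding set $\B_r$ is not empty.

Fix $b\in\B_r$. For each central prime $p$, Proposition~\ref{Reduced} provides $X\in\X_p$ for which the vector $\bs$ in \eqref{Action} is reduced. By Remark~\ref{Indep}, one basis in $\B_r$ gives a reduced vector at all central primes simultaneously. Any two such bases give the same vectors, again by Proposition~\ref{Reduced}. By \eqref{DefS} and \eqref{NonCentral} they have the same $t_1$ and $t_2$ modulo $M$. Thus $\inv(G)$ is well defined and depends only on the isomorphism class of $G$. It satisfies (4) by construction. By Lemma~\ref{Exist} it satisfies (3), and $G\cong\G_{\inv(G)}$.

Conversely, let $I$ satisfy (1)--(4). By Proposition~\ref{FixR}(1), the least standard pair exists. By Lemma~\ref{Exist}, the group $\G_I$ has invariants $M,N_1,N_2$ and a basis with parameters $r_i,t_i$. By \eqref{Deltas}, its subgroups $\Delta_1$ and $\Delta_2$ are those in $I$. So this basis lies in $\B_r$, and by (4) it gives a reduced vector at every central prime. Therefore $\inv(\G_I)=I$.
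\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Lemmas~\ref{Exist} and~\ref{Bases}(1), the groups in question are the groups \eqref{Pres} with $MN_1=0$ and parameters as in Lemma~\ref{Exist} satisfying \eqref{Cong}. Two of them with the same $M,N_1,N_2$ are isomorphic if and only if one has a basis with the parameters of the other.

(1) Let $M\ge1$ and $N_1=N_2=0$. Then \eqref{Cong} imposes no condition. By Lemma~\ref{Bases}(2), the pairs $(r_1,r_2)$ given by the bases form an orbit of $\mathrm{GL}_2(\Z)$. These orbits are known \cite{DG}, and we recall the argument. The group $\Delta$ is constant on an orbit, and a matrix multiplies $r_1\wedge r_2$ by its determinant. Write $\Delta=\GEN{\delta_1}\times\GEN{\delta_2}$, with $|\delta_2|$ dividing $|\delta_1|$. The group $\mathrm{SL}_2(\Z)$ is transitive on unimodular pairs modulo $|\delta_1|$. So it takes $(r_1,r_2)$ to a pair $(\delta_1\delta_2^y,\delta_2^u)$, where necessarily $u$ is prime to $|\delta_2|$, and then to $(\delta_1,\delta_2^u)$. Since $\delta_1\wedge\delta_2$ has order $|\delta_2|$, this last pair is determined by $r_1\wedge r_2$.

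(2) Let $M\ge1$, $N_1=0$ and $N_2=N\ge1$. The congruences in the statement are \eqref{Cong}. For $y\ge0$ and $u>0$ prime to $MN$, the pairs $(b_1^{\pm1}b_2^y,b_2^u)$ are bases, because the order of $b_2$ divides $MN$. Every basis agrees with one of them modulo $G'$, so by Lemma~\ref{Bases}(3) we need only their parameters. We have $[b_2^u,b_1b_2^y]=a^{\Ese{r_2}{u}r_2^y}$. Since $tr_2\equiv t$, the $t$-th power of this element is $a^{tu}=(b_2^u)^N$. So $(b_1b_2^y,b_2^u)$ gives the triple $(r_1r_2^y,r_2^u,t)$. Also $[b_2,b_1^{-1}]=a^{-r_1^{-1}}$, so $(b_1^{-1},b_2)$ gives the triple $(r_1^{-1},r_2,-r_1t)$. As $r_2^N=1$, the elements $r_2^u$ are all the generators of $\GEN{r_2}$. The criterion follows.

(3) Let $M=0$. Then $r_i=\pm1$ and \eqref{Cong} consists of equalities. If $r_1=r_2=1$ they force $N_1=N_2=0$. Otherwise we try to reach $(r_1,r_2)=(-1,-1)$. From $(1,-1)$ we pass to the basis $(b_1b_2,b_2)$. From $(-1,1)$ we pass to $(b_1,b_1b_2)$ if $N_2=0$, and to $(b_1,b_1^{N_1/N_2}b_2)$ if $N_2>0$ and $N_1/N_2$ is odd. For $(-1,-1)$, the equalities \eqref{Cong} say that $t_1=t_2=0$ and that $N_1,N_2$ are even. What remains is the pair $(-1,1)$ with $N_2>0$ and $2N_2\mid N_1$, and then \eqref{Cong} says that $t_1=0$ and $2t_2=-N_2$. The three kinds of groups are distinguished by $(|\Delta_1|,|\Delta_2|)$, which equals $(1,1)$, $(2,2)$ and $(2,1)$ respectively.
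\end{proof}

\section{Counting the groups}\label{SecCount}

Fix $M,N_1,N_2,\Delta_1,\Delta_2$ satisfying conditions (1) and (2) of Theorem~\ref{ThmA}. We assume that $\Delta_i^{N_i}=1$ and that every central prime divides $N_2$, since otherwise no group has these invariants. For a central prime $p$, let $p^e=\gcd(p^m,r_1-1,r_2-1)$. Let $\mathcal N_p$ be the number of solutions of \eqref{Local} for which $s$ is reduced.

For a type $(\lambda,\mu)$ put $a_1=w_1-\lambda$ and $a_2=w_2-\mu$. With $\varphi$ denoting Euler's function, define
$$\Phi_1=\begin{cases}p^{a_1},&\text{if }\lambda=\mu+d;\\ \varphi(p^{a_1}),&\text{otherwise};\end{cases}\qquad
\Phi_2=\begin{cases}p^{a_2},&\text{if }\lambda=\mu;\\ \varphi(p^{a_2}),&\text{otherwise}.\end{cases}$$
Let $\Phi=(1-p^{-2})\Phi_1\Phi_2$ if $d=0$ and $a_1a_2>0$, and $\Phi=\Phi_1\Phi_2$ otherwise.

\begin{proposition}\label{Count}
The number of isomorphism classes of groups with invariants $M,N_1,N_2,\Delta_1,\Delta_2$ is the product of the $\mathcal N_p$ over the central primes. Moreover:
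\begin{enumerate}
\item In Case 1 with $n_2\ge m$, $\mathcal N_p$ is the sum of the $\Phi$ over the types with $m-e\le\mu\le\lambda\le\min(m,\mu+d)$.
\item In Case 1 with $n_2<m$, $\mathcal N_p=0$ unless $e\le n_2$, $m\le n_1$ and $p^{e+m-n_2}\mid r_2-1$. Under these conditions, with $\mu=n_2-e$,
$$\mathcal N_p=\sum_{\lambda=m-e}^{\min(m,\,n_1-e)}\Phi_1\,p^{w_2-m+e}.$$
\item In Cases 2 and 3, let $\sigma_i=\pm1$ with $r_i\equiv\sigma_i\bmod4$. Then \eqref{Local} has four solutions if $2^m\mid2^{n_i-1}(r_i-\sigma_i)$ for $i=1,2$, and none otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $r_i^{N_i}=1$, the congruences \eqref{Cong} have exactly one solution at each non-central prime. At a central prime $r_i^{p^{n_i}}\equiv1$, so $\Ese{r_i}{N_i}\equiv(N_i/p^{n_i})\Ese{r_i}{p^{n_i}}\bmod p^m$ and \eqref{Cong} is equivalent to \eqref{Local}. The first assertion now follows from Theorem~\ref{ThmA}.

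The reduced vectors of type $(\lambda,\mu)$ are the vectors $(p^\lambda u_1,p^\mu u_2)$ with $1\le u_i\le p^{a_i}$ that satisfy the following conditions. If $d=0$, then $p\nmid\gcd(u_1,u_2)$. If $d>0$, then $p\nmid u_1$ unless $\lambda=\mu+d$, and $p\nmid u_2$ unless $\lambda=\mu$. So there are $\Phi$ of them.

In (1), the system \eqref{Local} says that $p^{m-e}$ divides $\tau_1$ and $\tau_2$. Equivalently, it divides $s_1$ and $s_2$.

In (2), a solution requires $n_1\ge m$, as in the proof of Proposition~\ref{Linear}. It also requires $v_p(\tau_2)=n_2-v_p(r_1-1)$ and $\tau_2(r_2-1)\equiv0$, and these give the other two conditions, with $e=v_p(r_1-1)$. Under these conditions, \eqref{Local} says that $p^{m-e}\mid\tau_1$ and that $\tau_2$ lies in a certain class modulo $p^{m-e}$, of valuation $n_2-e$. A description of the same form holds for $s$, since $e\ge2$ if $p=2$. As $r_1^{p^k}$ is a power of $r_2$ modulo $p^m$, we have $k\ge m-n_2$, and so $w_2\ge m-e$. Thus, for each $\lambda$ in the stated range, there are $\Phi_1$ choices for $s_1$ and $p^{w_2-m+e}$ choices for $s_2$.

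In (3), the necessity of the condition was seen in the proof of Proposition~\ref{Linear}. When it holds, \eqref{Local} reduces to $2\tau_1\equiv0$, together with $2\tau_2\equiv0$ in Case 2 and $\tau_2(r_1-1)\equiv2^{n_2}$ in Case 3.
\end{proof}

\begin{remark}\rm
Let $p$ be a prime and let $q_1\ne q_2$ be primes congruent to $1$ modulo $p$. Take $M=pq_1q_2$ and $N_1=N_2=p$, and let $\Delta_1=\Delta_2$ be the subgroup of $\U_M$ isomorphic to $C_p\times C_p$. The only central prime is $p$. It has $m=h=k=\ell=1$ and $d=0$, so $w_1=w_2=1$ for every type. Hence all $p^2$ solutions of \eqref{Local} give reduced vectors. We obtain $p^2$ non-isomorphic groups of order $p^3q_1q_2$, each having as Sylow $p$-subgroup one of the two non-abelian groups of order $p^3$.
\end{remark}

\begin{remark}\rm
According to the computer calculations in \cite[Section~7]{BGR}, there are $100$ non-abelian two-generated cyclic-by-abelian groups of order $3^{10}$ and $273$ of order $2^{10}$. As a check, which plays no part in the proofs, we counted the orbits of Section~\ref{SecOrbits} by hand for these two orders. For $3^{10}$, the values $m=1,2,3,4$ contribute $12+37+45+6=100$ groups. For $2^{10}$, Cases 1, 2 and 3 contribute $49+142+82=273$ groups. We have not carried out a computer verification.
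\end{remark}

\section{Appendix: valuations of $\mathcal S$ and $\mathcal T$}

Most of the following lemma is contained in the appendix of \cite{BGR}. We include a proof for the convenience of the reader.

\begin{lemma}\label{Arith}
Let $x,y$ be integers, let $j,n\ge0$, and let $p$ be a prime.
\begin{enumerate}
\item $\Ese{x}{n}=n+(x-1)\Te{x,1}{n}$, and
$$\Te{x,y}{jn}=\Ese{x}{j}\Ese{y}{j}\Te{x^j,y^j}{n}+\Te{x,y}{j}\Ese{x^jy^j}{n}.$$
\item If $x\equiv1\bmod p$, and $x\equiv1\bmod4$ when $p=2$, then $v_p(\Ese{x}{n})=v_p(n)$. If $x\equiv-1\bmod4$ then $\Ese{x}{n}$ is odd for odd $n$, and $v_2(\Ese{x}{n})=v_2(x+1)+v_2(n)-1$ for even $n$.
\item Let $x\equiv y\equiv1\bmod p$. If $p$ is odd then $v_p(\Te{x,y}{n})\ge v_p(n)$. If $p=2$ and $n$ is even then $v_2(\Te{x,y}{n})=v_2(n)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the first identity, sum $x^i-1=(x-1)\Ese{x}{i}$ over $0\le i<n$. For the second, cut $\{0,\dots,jn-1\}$ into $n$ blocks of length $j$. The first summand collects the pairs of indices in different blocks, and the second those in the same block.

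(2) The first assertion is the usual formula $v_p(x^n-1)=v_p(x-1)+v_p(n)$. The second follows from it, because $\Ese{x}{2n}=(1+x)\Ese{x^2}{n}$.

(3) We may assume that $n=pn'>0$. We apply (1) with $j=p$ and argue by induction on $v_p(n)$. The factor $\Ese{x}{p}\Ese{y}{p}$ is a multiple of $p^2$, so the first summand has valuation greater than $v_p(n')$. By (2), $v_p(\Ese{x^py^p}{n'})=v_p(n')$. Finally $\Te{x,y}{p}\equiv\binom p2\bmod p$, which is a multiple of $p$ for odd $p$ and is odd for $p=2$.
\end{proof}

\end{document}
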